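\documentclass[letterpaper,prl,aps,twocolumn]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}

\begin{document}

\title{Multiband spectroscopy of lattice fermions beyond the inhomogeneous-broadening limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modulation spectroscopy calibrates an optical lattice through its interband resonances, but these stop narrowing once the pulse resolves the variation of the depth across the cloud. Here we show theoretically that a filled fermionic band can pass this limit. A chirped modulation empties the band wherever the local depth is below a sharp threshold, so that only the atoms at the threshold add projection noise. In the local density approximation, with all bands of the honeycomb lattice retained, $N$ atoms and pulses of duration $T$ give the mean depth with a variance of order $1/(NT)$. Conventional spectroscopy instead meets a floor that is independent of $T$. We prove that the new scaling is optimal for atom counting without spatial resolution. For an isolated transition we also derive a closed-form estimator that needs neither the line shape nor the excitation strength.
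\end{abstract}

\maketitle

A quantum simulation in an optical lattice can only be as accurate as the lattice potential is known, and tunneling rates depend exponentially on the square root of its depth \cite{Bloch}. Building on Ref.~\cite{Heinze}, Fl\"aschner \emph{et al.}\ modulated a honeycomb lattice filled with fermions, located the resulting holes in the lowest band, and obtained the depth with a relative error of $1.2\cdot10^{-3}$ \cite{Flaschner}. Their result is a mean value, because the finite beam waists spread the local depth by about $3\%$. At a fixed pulse duration, the quantum Cram\'er-Rao bound leaves room only for a bounded gain per atom. Further progress needs longer pulses, and the spread then becomes the obstacle. In ensemble sensing this is known as the $T_2^*$ limit \cite{Barry}. A spin echo does not help, since it cancels the mean together with the spread.

Lattice depths are also calibrated by Kapitza-Dirac diffraction \cite{Gadway}, by sudden displacements \cite{Cabrera}, and by fitting the resonance of a swept modulation \cite{Chai}. All of these read the depth from a line or an oscillation, which the spread broadens or damps. Adiabatic passage is known to tolerate such broadening \cite{Hallaji}, and for two levels it has been proved without the rotating-wave approximation away from the ends of the sweep \cite{Robin}. Its sharp edges are used for selective inversion in magnetic resonance \cite{Silver}. Closest to our work, Oren \emph{et al.}\ proposed a nearly binary adiabatic response for tracking the frequency of a single qubit \cite{Oren}. Here we combine such an edge with the Pauli suppression of number fluctuations \cite{Sanner}. We show that this removes the precision floor for the mean of a broadened ensemble, and we determine the limit that takes its place.

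We consider spin-polarized fermions in the lattice of Ref.~\cite{Flaschner} and set $\hbar$ and the recoil energy $E_r$ to one. An atom with quasimomentum $\bq$ at local depth $V$ evolves under
\begin{equation}
H=\frac{(\mathbf{p}+\bq)^2}{2m}+V\left[v(\br)+\epsilon(t)\cos\varphi(t)\,u(\br)\right],
\label{eq:H}
\end{equation}
where $v=\sum_{j=1}^3\cos(\mathbf{b}_j\cdot\br)$ and $\nu=\dot\varphi$ is the modulation frequency. The pattern $u$ is a real combination of the three cosines, with $u=v$ for symmetric modulation. We work in the local density approximation. The cloud consists of independent patches whose depths have a distribution $\rho$ on an interval $I=[V_-,V_+]$, with mean $\tilde V$ and standard deviation $\sigma$. Each patch starts with exactly one atom per quasimomentum in the lowest band. After the pulse, ideal band mapping counts the holes at each $\bq$, summed over all patches.

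We call one quasimomentum in one experimental run a channel $c$. Because the band is filled, every channel contains the same set of depths. From the hole numbers $N_c$ we form
\begin{equation}
\hat V=\mathrm{const}+\frac1N\sum_c w_cN_c ,
\label{eq:est}
\end{equation}
where $N$ is the number of atoms in all evaluated channels. Any smooth fit to the spectra has this form to leading order in the counting noise. With $p_c(V)$ the hole probability, the variance is
\begin{equation}
\delta V^2=\frac1N\Big\langle w_c^2\int p_c(1-p_c)\,\rho\,dV\Big\rangle_c .
\label{eq:var}
\end{equation}
We take the cloud large and the frequency scan fine, so that averages over patches and channels become integrals. We say that the bias is at most $\beta$ if the expectation of $\hat V$ is within $\beta$ of $\tilde V$ for every distribution on $I$.

The limit of conventional spectroscopy follows from the Fano factor, the ratio of the variance of $N_c$ to its mean. If it is at least $F$ in every channel, then \cite{SupMat}
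\begin{equation}
\delta V\ge\sqrt{F}\;\frac{\sigma-\beta}{\sqrt N}
\label{eq:floor}
\end{equation}
for any pulse duration. Pulses with $p_c\le p_{\max}$ have $F\ge1-p_{\max}$, so $F\simeq1$ in linear response. Rabi or Ramsey fringes that are washed out by the distribution have $F\ge1/4$. To pass this floor, the outcome must be almost certain for almost every atom.

In order to achieve this, we sweep $\nu$ into the transition $\omega_\bq(V)=E_n-E_1$ to a higher band $n$ and stop at a frequency $\nu_c$ inside the broadened line. The pulse has three stages, with $S=T/3$ and $\epsilon_0=T^{-1/4}$. First, $\epsilon$ rises linearly to $\epsilon_0$ in a time $S$, at a fixed frequency $\nu_a$ below the line. Second, $\nu$ rises linearly to $\nu_c$ in a time $S$. Third, the amplitude decays as $\epsilon=S^3/t^4$ on a shifted clock that runs from $t_1=(S^3/\epsilon_0)^{1/4}$ to $S$, and is then switched off.

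We evaluate a compact region $Q$ of the Brillouin zone and require, for $\bq\in Q$, $V\in I$ and $\nu_a\le\nu\le\max\omega_\bq(V)$, that
\begin{itemize}
\item[(i)] the slope $s=\partial_V\omega_\bq$ is nonzero,
\item[(ii)] the coupling $V\langle n|u|1\rangle$ is nonzero, and
\item[(iii)] no other level $E_m-k\nu$ with $|k|\le6$ lies in the closed interval between $E_1$ and $E_n-\nu$.
\end{itemize}
Around all but countably many depths, these conditions hold for a suitable band and for sufficiently small $Q$ and $I$ that do not depend on $T$ \cite{SupMat}. We take $s>0$, the other sign being its mirror image.

The resulting excitation spectrum is a step. Let $y=\omega_\bq(V)-\nu_c$, and let $\chi(y)$ be one for $y<0$ and zero otherwise. For large $T$, the exact evolution under Eq.~(\ref{eq:H}), with all bands and counter-rotating terms, satisfies
\begin{equation}
|p_c(V)-\chi(y)|\le C\left[\frac{1}{(1+T|y|)^{3/2}}+\frac1T\right].
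\label{eq:edge}
\end{equation}
Here and below, $C$ denotes constants independent of $T$, $N$ and $\rho$. A channel thus counts the atoms whose depth is below the threshold $x$ defined by $\omega_\bq(x)=\nu_c$. Scanning $\nu_c$ spreads the thresholds over $I$ with a density $\mu(x)$ bounded away from zero. Where the band dispersion already does this, one run is enough. With the weights $w_c=-1/\mu(x)$ we obtain our main result \cite{SupMat},
\begin{equation}
\delta V^2\le\frac{C}{NT},\qquad \beta\le\frac CT .
\label{eq:main}
\end{equation}
The gain in variance over Eq.~(\ref{eq:floor}) grows in proportion to $T$. No knowledge of the shape of $\rho$ is needed. If the shape is known, the remaining bias can be calculated and subtracted.

In addition to this scaling, we obtain explicit constants for an isolated transition in the two-band rotating-wave approximation. Let $\nu_c$ be scanned uniformly over a range $\Gamma$ that covers the line, and take $\epsilon\propto\mathrm{sech}(t/\tau)$ and $\nu=\nu_c-\Gamma[1-\tanh(t/\tau)]$. Up to exponentially small terms, the edge is then the Fermi function $f(y)=1/(1+e^{\pi\tau y})$, whatever the excitation strength. Let $V_\bq(\omega)$ be the inverse function of $\omega_\bq(V)$. The weights
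\begin{equation}
w_c=-\Gamma\tau\,\mathrm{Im}\,V_\bq(\nu_c+i/\tau)
\label{eq:weights}
\end{equation}
undo both the rounding of the edge and the curvature of $\omega_\bq(V)$. The bias is exponentially small for every distribution, and \cite{SupMat}
\begin{equation}
\delta V^2=\frac{\Gamma\,\langle s^{-2}\rangle}{\pi\tau N}\left[1+O(\tau^{-2})\right],
\label{eq:closed}
\end{equation}
where the average is over the atoms. The duration $T$ needs to exceed $\tau$ only by a logarithmic factor.

No pulse sequence improves on the scaling of Eq.~(\ref{eq:main}). Allow any amplitude and phase modulation at bounded intensity, any detection that sorts each atom of a channel into one of $D$ outcomes, and any estimator linear in the counts. For a flat or single-peaked distribution with maximum $\rho_{\max}$, and for $2\beta\rho_{\max}\le1$, we find \cite{SupMat}
\begin{equation}
\delta V^2\ge\frac{\pi\,(1-2\beta\rho_{\max})^2}{8(D-1)\,\rho_{\max}\,(\kappa T+\Theta_0)\,N}.
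\label{eq:lower}
\end{equation}
Here $\kappa\le6(1+\epsilon_{\max})$, with $\epsilon_{\max}$ the largest relative modulation of the three one-dimensional lattices. The constant $\Theta_0$ accounts for loading and band mapping. The optimal variance is therefore of order $1/(NT)$. It lies between the floor of Eq.~(\ref{eq:floor}) and the $1/(NT^2)$ of a homogeneous lattice.

These results have a simple interpretation. An atom far from the threshold is excited either certainly or not at all, so it adds no noise. Only a fraction of order $1/(s\sigma T)$ lies on the edge, and the edge cannot be made narrower than the Fourier width. The filled band is essential. If the states were occupied at random with probability $\eta$, the number of excited atoms would have $F\ge1-\eta$, and a non-degenerate gas would gain nothing.

As an illustration of Eq.~(\ref{eq:closed}), consider a flat transition at $2\pi\cdot100\,$kHz with $\omega\propto\sqrt V$ and a uniform $3\%$ spread of the depth. We choose $\Gamma=2\pi\cdot1.6\,$kHz, $\tau=20\,$ms, $T=0.8\,$s and a peak Rabi frequency of $2\pi\cdot0.5\,$kHz. The two-band edge then differs from $f$ by less than $10^{-6}$, and $\delta V/\tilde V=1.3\cdot10^{-3}/\sqrt N$. The linear-response floor is $8.7\cdot10^{-3}/\sqrt N$, which is 46 times larger in variance.

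These numbers describe projection noise in a model, and we report no measurement. The error of Ref.~\cite{Flaschner} is still well above the floor, so technical noise would have to be reduced first. Our model also omits photon scattering and the motion of the atoms in the trap. For a flat transition and a uniform spread, the gain over the linear-response floor begins at $\tau=12/(\pi\Gamma)$. With the depth of Ref.~\cite{Flaschner} and the harmonic estimate $s\approx0.35$, this is about $1.5\,$ms, longer than the $0.5\,$ms pulses used there. The method therefore calls for a weaker trap and a larger cloud, or for a lattice deep enough to pin the atoms.

In conclusion, we have shown that inhomogeneous broadening sets no floor on the calibration of an optical lattice with a filled fermionic band. Replacing the resonance by an edge gives the mean depth with a variance of order $1/(NT)$, and we have proved that this order is optimal for counting without spatial resolution.

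The same principle should apply to other ensembles with frozen detunings and fixed occupation, such as Mott insulators and lattice clocks. Detection with spatial resolution \cite{Asteria} is not subject to Eq.~(\ref{eq:lower}). The factor $D-1$ in that bound also leaves open a further gain from sorting the atoms into several bands.

\clearpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{SUPPLEMENTAL MATERIAL}

\section*{Calculation of the excitation edge with all bands}

We prove Eq.~(\ref{eq:edge}) by constructing an approximate solution and bounding its error. All estimates are uniform in $\bq\in Q$, $V\in I$ and $\nu_c\in[\min\omega,\max\omega]$. The starting frequency $\nu_a<\min\omega$ is fixed.

\emph{Dressed states.} Let $H_0$ be Eq.~(\ref{eq:H}) at $\epsilon=0$. Following Ref.~\cite{Shirley}, we write $\psi=\sum_ke^{-ik\varphi}\Psi_k$. This solves the Schr\"odinger equation if
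\begin{equation}
i\dot\Psi_k=(H_0-k\nu)\Psi_k+\frac{\epsilon Vu}{2}\left(\Psi_{k-1}+\Psi_{k+1}\right).
\end{equation}
Let $\mathcal K(\epsilon,\nu)$ be the operator on the right, restricted to $|k|\le6$. It has a discrete spectrum and is real in the plane-wave basis. Let $W_0$ map the two basis vectors of $\mathbb C^2$ to the real Bloch vectors $|n\rangle$ in sector $k=1$ and $|1\rangle$ in sector $k=0$.

By condition (iii) and compactness, a fixed gap separates these two levels from all others. For small $\epsilon$, their spectral projector $P$ is therefore analytic in $(\epsilon,\nu)$ with uniformly bounded derivatives \cite{Kato}. So is the isometry $W=PW_0(W_0^\dagger PW_0)^{-1/2}$.

The first-order change of a projector is off-diagonal, so $W=W_0+\epsilon W_1(\nu)+O(\epsilon^2)$ with $W_0^\dagger W_1=0$. Each order in $\epsilon$ changes $k$ by one. Hence
\begin{gather}
W^\dagger\partial_\epsilon W=O(\epsilon),\qquad W^\dagger\partial_\nu W=O(\epsilon^2),\nonumber\\
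\partial_\nu W=O(\epsilon),\qquad W\big|_{k=\pm6}=O(\epsilon^5).
\label{eq:W}
\end{gather}
We have $\mathcal KW=Wh$ with the real $2\times2$ matrix $h=W^\dagger\mathcal KW=h_0+(Z\sigma_z+X\sigma_x)/2$. The smooth function $\zeta=Z+iX=Re^{i\theta}$ obeys
\begin{equation}
\zeta=\omega-\nu+i\epsilon V\langle n|u|1\rangle+O(\epsilon^2).
\label{eq:zeta}
\end{equation}
The last term contains the ac Stark shifts. By condition (ii), for small $\epsilon$,
\begin{equation}
R\ge(|\omega-\nu|+\epsilon)/C .
\label{eq:R}
\end{equation}

\emph{Leakage into other bands.} Let $\xi(t)$ solve $i\dot\xi=h\xi$, starting in the second basis vector, which represents the lowest band. With a contour that encloses only the two selected levels, we define
\begin{equation}
Y=\frac{1}{2\pi i}\oint(\mathcal K-z)^{-1}(1-P)\,i\dot W\,(z-h)^{-1}dz .
\end{equation}
Because $(\mathcal K-z)^{-1}(1-P)$ is analytic inside the contour, $\mathcal KY-Yh=i(1-P)\dot W$. Within each stage, $\Psi=(W+Y)\xi$ therefore satisfies
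\begin{equation}
i\dot\Psi-\mathcal K\Psi=i(P\dot W+\dot Y)\,\xi .
\end{equation}
The exact evolution is unitary. The distance of $\psi=\sum_ke^{-ik\varphi}\Psi_k$ from the exact state is thus bounded by the time integral of its residual, plus its jumps at the ends of the stages. There are three contributions.

First, Eq.~(\ref{eq:W}) gives
\begin{equation}
\int\|P\dot W\|\,dt\le C\int(\epsilon|\dot\epsilon|+\epsilon^2|\dot\nu|)\,dt=O(\epsilon_0^2).
\end{equation}
Second, $Y=\dot\epsilon Y_1+\epsilon\dot\nu Y_2$ with smooth bounded $Y_{1,2}(\epsilon,\nu)$. Its size and total variation, jumps included, are $O(\epsilon_0/t_1)$. Since $t_1\propto T^{13/16}$, this is $O(1/T)$. Third, the omitted coupling to $k=\pm7$ contributes at most
\begin{equation}
C\int\epsilon\,(\epsilon^5+\|Y\|)\,dt=O(T\epsilon_0^6+\epsilon_0^2).
\end{equation}
For $\epsilon_0=T^{-1/4}$ the sum is $O(T^{-1/2})$. At the end of the pulse $\epsilon=1/S$, so $W=W_0+O(1/T)$. Up to phases and an error $O(T^{-1/2})$, the exact final amplitudes of $|n\rangle$ and $|1\rangle$ are therefore the components of $\xi$.

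\emph{Adiabatic following.} Initially $\xi$ is the lower eigenvector of $h$. Let $a_\pm$ be its amplitudes in the real instantaneous eigenbasis, with the dynamical phases removed. Up to a sign, $\dot a_+=\frac12\dot\theta\,e^{i\int R\,dt}a_-$, and $|\dot a_-|\le|\dot\theta|/2$. From $\theta=\mathrm{Im}\ln\zeta$ we have $|\dot\theta|\le|\dot\zeta|/R$ and $|\ddot\theta|\le|\ddot\zeta|/R+|\dot\zeta|^2/R^2$. One integration by parts in each stage gives
\begin{equation}
|a_+|\le C\sum_{\rm ends}\frac{|\dot\zeta|}{R^2}+C\int\left(\frac{|\ddot\zeta|}{R^2}+\frac{|\dot\zeta|^2}{R^3}\right)dt .
\label{eq:ad}
\end{equation}

In the first two stages, $\dot\zeta=O(1/T)$ and $\ddot\zeta=O(1/T^2)$. In the first, $R$ is bounded away from zero, and the contribution is $O(1/T)$. In the second we use Eq.~(\ref{eq:R}) and $dt\le CT\,d\nu$. The contribution is at most
\begin{equation}
\frac{C}{T\epsilon_0^2}+\frac CT\int\frac{d\nu}{(|\omega-\nu|+\epsilon_0)^3}=O(T^{-1/2}).
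\end{equation}

In the third stage, $|\dot\zeta|\le C\epsilon/t$, $|\ddot\zeta|\le C\epsilon/t^2$ and $R\ge(|y|+\epsilon)/C$. The end terms of Eq.~(\ref{eq:ad}) are thus at most $CL(t)$ and the integrand is at most $CL(t)/t$, where
\begin{equation}
L(t)=\frac{\epsilon}{t(|y|+\epsilon)^2}\le\min\left(\frac{t^3}{S^3},\frac{S^3}{y^2t^5}\right).
\end{equation}
The two bounds meet at $t_*=S(S|y|)^{-1/4}$, where both equal $(S|y|)^{-3/4}$. Integrating the first below $t_*$ and the second above it gives $\int L\,dt/t\le\frac{8}{15}(S|y|)^{-3/4}$.

At the end, Eq.~(\ref{eq:zeta}) gives $\zeta=y+O(1/T)$. The lower eigenvector is then within $C/(T|y|)$ of $|1\rangle$ for $y>0$ and of $|n\rangle$ for $y<0$. For $T|y|\ge1$, the exact final state is therefore within
\begin{equation}
C\left[(T|y|)^{-3/4}+T^{-1/2}\right]
\end{equation}
of that Bloch state, up to a phase. The probability of the other outcome is at most the square of this distance. For $T|y|<1$ we use $|p_c-\chi|\le1$. This proves Eq.~(\ref{eq:edge}).

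\section*{Validity of the conditions}

At fixed $\bq$, all eigenvalues of $H_0$ can be arranged into branches $\lambda_\bK(V)$ that are analytic for real $V$ \cite{Kato}. They are labeled by reciprocal lattice vectors, with $\lambda_\bK(0)=(\bq+\bK)^2/2m$. For $\bG\ne0$, consider the resonance function
\begin{equation}
\lambda_{\bK+\bG'}-\lambda_\bK-k(\lambda_{\bK+\bG}-\lambda_\bK).
\end{equation}
At $V=0$ it is proportional to $2(\bq+\bK)\cdot(\bG'-k\bG)+\bG'^2-k\bG^2$. This vanishes for all $\bq$ only if $\bG'=k\bG$ and $k\in\{0,1\}$, which are the two selected levels.

For the slope, second-order perturbation theory gives
\begin{equation}
\lambda_\bK''(0)=\frac12\sum_{\mathbf b=\pm\mathbf b_j}\frac{1}{\lambda_\bK(0)-\lambda_{\bK+\mathbf b}(0)} .
\end{equation}
As a function of $\bq$, this has poles on the six lines that bound a hexagon centered at $-\bK$. Different branches thus give different rational functions.

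Consequently, for almost every $\bq$, no other resonance function and no slope $\lambda'_{\bK+\bG}-\lambda'_\bK$ vanishes identically in $V$. Fix such a $\bq$. These countably many analytic functions have countably many zeros in total. At any other depth $V\neq0$, all levels are simple, and conditions (i) and (iii) hold at $\nu=\omega$ for every band $n$.

Multiplication by $v$ has no eigenfunction, so $\langle n|v|1\rangle\ne0$ for some $n>1$. This is condition (ii) for symmetric modulation. Since $E_m\to\infty$, only finitely many levels matter in (iii). By continuity, all three conditions extend to a neighborhood of $(\bq,V,\nu)$. This argument does not give the size of the neighborhood, so for a prescribed spread the conditions must be checked from the band structure.

\section*{Calculation of the excitation edge with two bands}

In the rotating-wave approximation, the hyperbolic secant pulse gives
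\begin{equation}
h=\tfrac12\left[y+\Gamma-\Gamma\tanh(t/\tau)\right]\sigma_z+\tfrac12\Omega\,\mathrm{sech}(t/\tau)\,\sigma_x ,
\end{equation}
where the peak Rabi frequency $\Omega\le\Gamma$ may depend on $\bq$ and $V$. This is the Demkov-Kunike model, whose exact transition probability is \cite{DK}
\begin{equation}
p=\frac{\cosh(\pi\tau\Gamma)-\cosh\big(\pi\tau\sqrt{\Gamma^2-\Omega^2}\big)}{\cosh(\pi\tau\Gamma)+\cosh[\pi\tau(y+\Gamma)]}.
\end{equation}
The second term of the numerator is at most $2e^{-\pi\tau\Omega^2/2\Gamma}$ times the first. In the denominator,
\begin{equation}
\frac{\cosh[\pi\tau(y+\Gamma)]}{\cosh(\pi\tau\Gamma)}=\frac{e^{\pi\tau y}+e^{-\pi\tau(y+2\Gamma)}}{1+e^{-2\pi\tau\Gamma}} .
\end{equation}
For $|y|\le\Gamma$, replacing this ratio by $e^{\pi\tau y}$ changes $p$ by at most $2e^{-\pi\tau\Gamma}$. Cutting the pulse at $|t|=T/2$ changes the state by at most the integral of the omitted coupling, which is below $2\Omega\tau e^{-T/2\tau}$. Altogether,
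\begin{equation}
|p-f(y)|\le4e^{-\pi\tau\Omega^2/2\Gamma}+4\Omega\tau\,e^{-T/2\tau}.
\label{eq:fermi}
\end{equation}

\section*{Data analysis}

Let $\mathcal G(V)=\mathrm{const}+\langle w_cp_c(V)\rangle_c$. The expectation of $\hat V$ is $\int\mathcal G\rho\,dV$, so the bias is at most $\beta$ exactly when $|\mathcal G(V)-V|\le\beta$ on $I$.

For the three-stage pulse, let $\mu(x)\,dx$ be the fraction of channels with a threshold in $dx$. A uniform scan of $\nu_c$ over $[\min\omega,\max\omega]$, of width $\Gamma$, gives $\mu(x)=\langle s(\bq,x)\rangle_{Q}/\Gamma>0$. We take the constant in Eq.~(\ref{eq:est}) to be $V_+$. We set $w_c=-1/\mu(x)$ for thresholds in $I$ and $w_c=0$ otherwise. Then
\begin{equation}
\mathcal G(V)=V_+-\int_I\overline{p_c(V)}\,dx ,
\end{equation}
where the bar averages over the channels with threshold $x$. The ideal step equals one for $x>V$ and gives $\mathcal G(V)=V$.

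Since $|y|\ge s_{\min}|V-x|$, Eq.~(\ref{eq:edge}) yields $\int_I\overline{|p_c-\chi|}\,dx\le C/T$, which bounds the bias. Moreover $p_c(1-p_c)\le|p_c-\chi|$, so Eq.~(\ref{eq:var}) gives $\delta V^2\le C/(\mu_{\min}NT)$. This proves Eq.~(\ref{eq:main}).

For the hyperbolic secant pulse, we use at each $\bq$ the window $[\nu_-,\nu_+]$ that extends $\omega_\bq(I)$ by a margin $d$ on both sides. All windows lie within the scan, and the weights vanish outside them. For small $d$ and large $\tau$, the function $V_\bq$ is analytic on the rectangle $\nu_-\le\mathrm{Re}\,z\le\nu_+$, $|\mathrm{Im}\,z|\le1/\tau$.

We apply the standard contour inversion of a Fermi average and integrate $V_\bq(z)/[1-e^{\pi\tau(\omega-z)}]$ around this rectangle. The only pole is $z=\omega$, with residue $V_\bq(\omega)/\pi\tau$. On the horizontal sides the kernel equals $f(\omega-\mathrm{Re}\,z)$. Up to $O(e^{-\pi\tau d})$, it equals one on the right side and zero on the left. Therefore
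\begin{align}
V_\bq(\omega)={}&A_\bq-\tau\int_{\nu_-}^{\nu_+}\mathrm{Im}\,V_\bq(\nu+i/\tau)\,f(\omega-\nu)\,d\nu\nonumber\\
&+O(e^{-\pi\tau d}),
\end{align}
where $A_\bq=\frac\tau2\int_{-1/\tau}^{1/\tau}V_\bq(\nu_++i\alpha)\,d\alpha$ does not depend on $\omega$.

With the constant $\langle A_\bq\rangle_Q$ and the weights of Eq.~(\ref{eq:weights}), this identity reads $\mathcal G(V)=V$, up to $O(e^{-\pi\tau d})$ and terms of the order of Eq.~(\ref{eq:fermi}). The function $f(1-f)$ is even, decays on the scale $1/\tau$, and has the integral $1/\pi\tau$. Inserting it and $w_c=-\Gamma[V_\bq'(\nu_c)+O(\tau^{-2})]$ into Eq.~(\ref{eq:var}), with the scan measure $d\nu_c/\Gamma$, gives Eq.~(\ref{eq:closed}).

\section*{Calculation of the precision limits}

\emph{The conventional floor.} From $|\mathcal G(V)-V|\le\beta$ and the Cauchy-Schwarz inequality,
\begin{align}
\sigma^2-\beta\sigma&\le\Big\langle w_c\int p_c\,(V-\tilde V)\,\rho\,dV\Big\rangle_c\nonumber\\
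&\le\sigma\Big\langle w_c^2\int p_c\,\rho\,dV\Big\rangle_c^{1/2}\le\sigma\,\delta V\sqrt{N/F}.
\end{align}
We used $p_c^2\le p_c$ in the second step and the definition of $F$ in the third. This is Eq.~(\ref{eq:floor}). For fringes $p=A\sin^2\Phi$ averaged over $\Phi$, the mean of $p$ is $A/2$ and that of $p(1-p)$ is $A/2-3A^2/8\ge A/8$. Hence $F\ge1/4$.

\emph{The bound for all pulses.} In one channel, let $w^{(1)}<\dots<w^{(D)}$ be the weights of the outcomes; equal weights only lower $D$. Let $g(V)$ and $\Sigma^2(V)$ be the mean and variance of the weight for an atom at depth $V$. We bound $\Sigma$ in two ways.

The first is the known quantum bound on sensitivity \cite{Boixo}. The $V$ derivative of the final state is generated by the time integral of unitary transforms of $\partial_VH$. This integral has a spectral width of at most $\kappa T$, where $\kappa$ is the largest peak-to-peak value of the potential divided by $V$. Ideal loading and mapping of isolated bands add generators of total width $\Theta_0$, independent of $T$. If these ramps are counted in $T$ instead, $\Theta_0=0$. With $\Theta=\kappa T+\Theta_0$, the uncertainty relation gives
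\begin{equation}
\Sigma\ge|g'|/\Theta .
\end{equation}

The second comes from the discreteness of the outcomes. Every weight $w$ satisfies $(w-w^{(j)})(w-w^{(j+1)})\ge0$. Taking the mean gives, for $w^{(j)}\le g\le w^{(j+1)}$,
\begin{equation}
\Sigma\ge\phi(g)=\sqrt{(g-w^{(j)})(w^{(j+1)}-g)} .
\end{equation}

We multiply the two bounds and integrate, as in the usual lower bound on the energy of a domain wall. Suppose $g$ changes by $\Delta g$ across a depth interval $J$. The weights divide this change into at most $D-1$ pieces. On a piece of length $\ell$, the function $\phi$ lies above a semicircle of diameter $\ell$, whose area is $\pi\ell^2/8$. Thus
\begin{equation}
\int_J\Sigma^2dV\ge\frac1\Theta\int_J\phi(g)|g'|\,dV\ge\frac{\pi\,(\Delta g)^2}{8(D-1)\Theta}.
\end{equation}

For a flat or single-peaked distribution, the sets $J_r=\{V:\rho(V)>r\}$ are intervals. We integrate over $0<r<\rho_{\max}$ and use $\int\Delta g(J_r)\,dr=\int g'\rho\,dV$. The Cauchy-Schwarz inequality gives
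\begin{equation}
\int\Sigma^2\rho\,dV\ge\frac{\pi}{8(D-1)\Theta\rho_{\max}}\Big(\int g'\rho\,dV\Big)^2 .
\end{equation}
Averaging over the channels, with $\mathcal G=\mathrm{const}+\langle g\rangle_c$, we obtain
\begin{equation}
N\,\delta V^2\ge\frac{\pi\,a^2}{8(D-1)\Theta\rho_{\max}},\qquad a=\int\mathcal G'\rho\,dV .
\end{equation}
Here $a$ is the response of the estimator to a rigid shift of $\rho$, so this bound also limits the sensitivity when the shape of $\rho$ is known. If the bias is at most $\beta$, then $\mathcal G$ changes by at least $|J_r|-2\beta$ across $J_r$. Integrating over $r$ gives $a\ge1-2\beta\rho_{\max}$, which proves Eq.~(\ref{eq:lower}).

\end{document}
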